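\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\tM}{\widetilde M}
\newcommand{\tN}{\widetilde N}
\newcommand{\tV}{\widetilde V}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Nonexistence of small Euler-Poisson breathers]{Nonexistence of small irrotational breathers for pressureless Euler-Poisson systems in two and three dimensions}
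\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The repulsive pressureless Euler-Poisson system with constant background describes the oscillations of a cold plasma. In the linear theory, every irrotational disturbance oscillates in place forever. Small localized oscillations survive the nonlinearity in dimensions one and four. In dimensions two and three they were known to fail under radial symmetry. We remove the symmetry assumption. If a global irrotational solution of finite energy keeps the gradients of its velocity and electric field below an explicit constant, we show that it tends to zero, in time average, uniformly on balls of radius $o(t^{2/(d+2)})$. In particular, there is no nontrivial periodic, quasi-periodic or otherwise confined solution below this threshold. In the plane the constant is $1/3$ in plasma units. The proof rests on a virial inequality for the full nonlocal system, whose positive part is a Coulomb energy of the $2\times2$ minors of a complex Hessian.
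\end{abstract}
\maketitle

\section{Introduction}

We consider the pressureless Euler-Poisson (EP) system
\begin{subequations}\label{EP}
\begin{align}
&\rho_t+\nabla\cdot(\rho u)=0,\qquad t>0,\ x\in\R^d,\label{mass}\\
&u_t+(u\cdot\nabla)u=-k\nabla\phi,\label{mom}\\
&-\Delta\phi=\rho-c.
\end{align}
\end{subequations}
Here $\rho\geq0$ and $u$ are the density and velocity of a cold electron fluid, $k>0$ is the strength of the repulsion, and $c>0$ is the density of the fixed ions. Replacing $(t,\rho,u,\phi)$ by $(\sqrt{kc}\,t,\rho/c,u/\sqrt{kc},\phi/c)$, we take $k=c=1$. We write $E=-\nabla\phi$ and study irrotational flows.

The linearization at $(\rho,u)=(1,0)$ is $u_t=E$, $E_t=-u$. There is no dispersion, and every localized disturbance is $2\pi$-periodic in time. It is a basic question whether the nonlinear system has any small solutions which likewise stay localized and regular forever. Time-periodic solutions of this kind are called \textbf{breathers}.

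In one dimension there are many. The frequency does not depend on the amplitude \cite{Da59}, and the solution is global exactly when $|u_{0x}|^2<2\rho_0-1$ everywhere, see \cite{ELT01,CKKT}. Dawson \cite{Da59} observed that cylindrical and spherical oscillations behave differently. Their frequency depends on the amplitude, so neighboring shells drift out of phase and eventually cross. This mechanism was analyzed by Rozanova \cite{Ro23} and, for the closely related problem with quadratic confinement, by Carrillo and Shu \cite{CS23}. A shell of relative amplitude $\varepsilon$ has period
\begin{equation}\label{period}
2\pi\Big(1+\frac{(d-1)(d-4)}{24}\,\varepsilon^2+o(\varepsilon^2)\Big),
\end{equation}
see \cite[Lemma 4]{Ro23}. Small compactly supported radial oscillations thus break when $d\neq1,4$, while in dimension four all shells have period $2\pi$.

These arguments reduce the system to ODEs along characteristics. Without symmetry no such reduction is available, because $\nabla E$ depends on $\rho$ through Riesz transforms. The restricted model of \cite{LT03} discards the nonlocal part of $\nabla E$. In \cite{Ro22} the density is bounded over finitely many periods, under the extra constraint that $\rho u$ be curl-free. The instability found in \cite{RT22} concerns affine solutions, which have infinite energy. To our knowledge, it has remained open whether some nonsymmetric irrotational profile in dimension two or three can avoid Dawson's mechanism and persist as a small breather.

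More is known for dispersive versions of \eqref{EP}. With pressure, small irrotational perturbations in three dimensions are global and decay \cite{Gu98}. For the ion system, multidimensional irrotational solitary waves are excluded in \cite{BK23}, and slow or fast small compact solutions on the line are excluded in \cite{MM26}. The use of localized virial identities to rule out small breathers and to obtain decay in growing regions comes from \cite{KMM17,MP19}. We follow that general strategy. For \eqref{EP}, however, the quadratic and cubic parts of the virial both average to zero. The first contribution is quartic, nonlocal, and degenerate on every one-dimensional profile.

Informally, we prove the following for irrotational flows with $d=2,3$.
\begin{itemize}
\item A nontrivial solution must break down, become steeper than an absolute constant, or leave every bounded region in time average. So there are no small breathers (Theorem \ref{thm:decay}, Corollary \ref{cor:breather}).
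\item Every perturbation of size $\varepsilon$ grows by any prescribed factor, in a weighted norm, within time $O(\varepsilon^{-2})$ (Theorem \ref{thm:growth}).
\item A small solution confined around a moving point must have nonzero momentum and must drift ballistically (Theorem \ref{thm:moving}).
\end{itemize}

\subsection{Roadmap of the proof}
\begin{itemize}
\item The virial $Z=\int(\rho-1)\,x\cdot u\,dx$ has a time derivative which, modulo derivatives of bounded functionals, is a positive multiple of a quartic functional $\Lambda$ of $v=u-iE$.
\item Modulo two terms which oscillate under the linear flow, $\Lambda$ controls a quantity $D(v)$. This is a squared $\dot H^{-1}$ norm of certain $2\times2$ minors of $(\nabla u,\nabla E)$. For $d=3$ we use the structure of the linearized Einstein tensor of $v\otimes v$, familiar from the second variation of mass in general relativity \cite{BD68}.
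\item We remove the oscillating terms by correcting the virial, in the spirit of normal forms and modified energies \cite{Sh85,HITW15}. Since $D$ is degenerate, it is not enough for the errors to be of higher order. They must be bounded by a small multiple of $D$ itself. Four explicit correctors achieve this.
\item A compactness argument shows that $D(v)$ can be small only if $v$ is uniformly small. A localization then gives decay without any weight on the data.
\end{itemize}

\section{Main Results}

Let $|A|$ be the operator norm of a matrix $A$, and let $\|\cdot\|$ be the $L^2(\R^d)$ norm. The \textbf{steepness} and the energy of $v=u-iE$ are
\[
\mu(v)=\max\big\{\|\,|\nabla u|\,\|_\infty,\ \|\,|\nabla E|\,\|_\infty\big\},\qquad
\cE=\frac12\int\big(\rho|u|^2+|E|^2\big).
\]
We set
\[
\mu_2=\frac13,\qquad \mu_3=\frac1{1000}.
\]

\begin{theorem}[Decay below the threshold]\label{thm:decay}
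Let $d\in\{2,3\}$, and let $v$ be a global irrotational solution of \eqref{EP} in the sense of Definition \ref{def:sol}. Suppose $\mu(v(t))\leq\mu_d$ for all large $t$. Then for every positive function $L(T)=o(T^{2/(d+2)})$,
\begin{equation}\label{decay}
\lim_{T\to\infty}\frac1T\int_0^T\sup_{|x|\leq L(T)}|v(t,x)|\,dt=0.
\end{equation}
\end{theorem}

\begin{definition}\label{def:sol}
Let $\cX$ be the space of curl-free fields $v\in L^2(\R^d;\mathbb C^d)$ with $\mu(v)<\infty$. An irrotational solution is a curve $v(t)=u(t)-iE(t)\in\cX$, continuous in $L^2$ and with $\mu(v(t))$ locally bounded, such that $\rho=1+\dv E\geq 0$ and $u$ satisfy \eqref{mass}, \eqref{mom} in distributions.
\end{definition}

This class contains the classical irrotational solutions with $(u,E)$ continuous in $H^s$, $s>d/2+1$. The steepness is invariant under the scaling $v\mapsto\lambda v(t,x/\lambda)$ of \eqref{EP}. The theorem therefore places no restriction on the energy, the amplitude or the spatial extent of the solution.

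\begin{corollary}[No small breathers]\label{cor:breather}
Under the assumptions of Theorem \ref{thm:decay}, suppose that $v$ is confined, that is,
\begin{equation}\label{confined}
\lim_{R\to\infty}\sup_{t\geq0}\int_{|x|>R}|v(t,x)|^2dx=0.
\end{equation}
Then $\rho\equiv1$ and $u\equiv0$. This applies in particular if $v$ is periodic, quasi-periodic or almost periodic in time with values in $L^2$.
\end{corollary}

The next result gives a time scale. Let
\[
\|v\|_*=\mu(v)+\big\||x|^{1/2}v\big\|+\big\||x|(\rho-1)\big\|.
\]
The weight on $v$ is weak enough to allow dipole tails of order $|x|^{-d}$.

\begin{theorem}[Growth of every small perturbation]\label{thm:growth}
Let $d\in\{2,3\}$. For every $B\geq1$ there is $C_B$ with the following property. If an irrotational solution has energy $\varepsilon^2$, where $0<\varepsilon\leq\mu_d/B$, and $\|v(t)\|_*\leq B\varepsilon$ on $[0,T]$, then $T\leq C_B\varepsilon^{-2}$.
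\end{theorem}

\begin{theorem}[Moving structures]\label{thm:moving}
Let $d\in\{2,3\}$, and let $v\not\equiv0$ be a global irrotational solution with $\mu(v(t))\leq\mu_d$ for all $t$ and $\sup_t\|\rho(t)-1\|<\infty$. Suppose \eqref{confined} holds for $v(t,y(t)+\cdot)$, where $y$ is a Lipschitz curve. Then $J=\int(\rho-1)u\,dx$ is constant and
\[
\liminf_{t\to\infty}\frac{J\cdot y(t)}{t}>0.
\]
In particular, $J\neq0$.
\end{theorem}

\begin{remark}
Corollary \ref{cor:breather} is false for $d=1$, for $d=4$, and for planar flows with vorticity, however small the threshold. Examples are given in Section \ref{sec:final}. The values of $\mu_d$ are not optimized. We do not prove that every nontrivial solution breaks down in finite time, since our estimates stop when the steepness passes the threshold.
\end{remark}

Section \ref{sec:prelim} collects algebraic identities and conservation laws. Section \ref{sec:quartic} computes the quartic functional, and Section \ref{sec:virial} proves the virial inequality. The main results are proved in Sections \ref{sec:global} and \ref{sec:small}. Section \ref{sec:final} discusses the hypotheses.

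\section{Preliminary calculations}\label{sec:prelim}

Throughout, $d\in\{2,3\}$. The products $a\cdot b$ and $A:B$ are bilinear, also for complex arguments. We denote by $\cP$ the $L^2$ projection onto curl-free fields, and set $\cQ=I-\cP$. We write $\|S\|_{-1}=\||\nabla|^{-1}S\|$, using the Frobenius norm $|\cdot|_F$ for matrix fields. Let $\cX_\infty=\cX\cap H^\infty$.

For symmetric matrices $A,B$ define
\begin{gather*}
\widetilde A=(\tr A)I-A,\qquad \sigma(A,B)=\tr A\,\tr B-A:B,\\
S(A,B)=\tfrac12\big(\sigma(A,B)I-\widetilde AB-\widetilde BA\big).
\end{gather*}
By the Cayley-Hamilton theorem and polarization, $S(A,B)=0$ when $d=2$. When $d=3$,
\begin{equation}\label{Seps}
S(A,B)_{ij}=\tfrac12\epsilon_{ikl}\epsilon_{jmn}A_{km}B_{ln},\quad S(A,A)=\cof A,\quad \tr S(A,B)=\tfrac12\sigma(A,B).
\end{equation}
The divergence structure of these Newton tensors is classical \cite{Re73}.

\begin{lemma}\label{lem:alg}
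Let $a,b,e,f\in\cX_\infty$, $A=\nabla a$ and $B=\nabla b$.
\begin{enumerate}
\item $\dv(\widetilde Ab)=\sigma(A,B)$. Hence $\cP(\widetilde Ab)=\cP(\widetilde Ba)$.
\item $S(A,B)$ is symmetric and divergence-free, and $G(a,b,e,f):=\int e\cdot S(A,B)f$ is symmetric in all four arguments.
\item $\big|\int e\cdot S(A,B)f\big|\leq\|S(A,B)\|_{-1}\,\|e\|\,\|\,|\nabla f|_F\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $a$ is curl-free, $\dv\widetilde A=0$, which gives (1). For the rest we may take $d=3$. By \eqref{Seps},
\begin{equation}\label{Sdiv}
S(A,B)_{ij}=\tfrac12\partial_k\big(\epsilon_{ikl}\epsilon_{jmn}a_mB_{ln}\big).
\end{equation}
So $S(A,B)$ is divergence-free and lies in $\dot H^{-1}$. Insert \eqref{Sdiv} in $G$ and integrate by parts. As $\epsilon_{ikl}\partial_ke_i=0$, the result is $G(f,b,e,a)$. Together with the evident symmetries $a\leftrightarrow b$ and $e\leftrightarrow f$, this proves (2).

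For (3), write the $j$-th column of $S(A,B)$ as $\nabla\times\Psi_j$, with $\sum_j\|\Psi_j\|^2=\|S(A,B)\|_{-1}^2$. The integral equals $\sum_j\int\Psi_j\cdot(\nabla f_j\times e)$, and we apply the Cauchy-Schwarz inequality.
\end{proof}

For $v=u-iE\in\cX$ we use the notation
\begin{gather*}
M=\nabla u,\quad N=\nabla E,\quad n=\tr N=\rho-1,\\
V=M-iN,\quad \sigma=\sigma(V,V),\quad S=S(V,V).
\end{gather*}
Thus $\tV V=\frac12\sigma I-S$, and $SV=VS=(\det V)I$ when $d=3$. The fields $Mu$, $NE$, $ME+Nu$ and $Vv$ are gradients. Define
\begin{equation}\label{qw}
q=\cQ(ME)=-\cQ(Nu),\qquad \theta=\cQ(V\bar v)=2iq,\qquad w=\cP(\tV v).
\end{equation}
Then $w=w_1-2iw_2$ and $S=S_1-2iS_2$, with the real fields
\begin{gather*}
w_1=\cP(\tM u-\tN E),\qquad w_2=\cP(\tN u)=\cP(\tM E),\\
S_1=S(M,M)-S(N,N),\qquad S_2=S(M,N).
\end{gather*}
Direct differentiation gives
\begin{equation}\label{divcurl}
\dv w=\sigma,\qquad \partial_j\theta_k-\partial_k\theta_j=(\bar VV-V\bar V)_{jk}.
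\end{equation}
The central quantity of this paper is
\begin{equation}\label{D}
D(v)=\|q\|^2+\|w\|^2+\|S\|_{-1}^2.
\end{equation}
It is translation invariant and homogeneous of degree four. Note that $\|w\|^2=\|w_1\|^2+4\|w_2\|^2$, and likewise for $\|S\|_{-1}^2$.

\begin{remark}\label{rem:moll}
The spatial mollifications $v^\eta\in\cX_\infty$ of $v\in\cX$ satisfy $\mu(v^\eta)\leq\mu(v)$, $v^\eta\to v$ in $L^2$, and $\nabla v^\eta\to\nabla v$ boundedly almost everywhere. Hence any expression which is linear in $(u^\eta,E^\eta)$ and polynomial in their gradients converges in $L^2$. In particular $D(v^\eta)\to D(v)$, and Lemma \ref{lem:alg}(1), \eqref{Sdiv} and \eqref{divcurl} hold on $\cX$ in distributions.
\end{remark}

An $L^2$ field which is both curl-free and divergence-free vanishes. So \eqref{mass} and \eqref{mom} give
\begin{equation}\label{uE}
u_t=E-Mu,\qquad E_t=-u-\cP(nu).
\end{equation}
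Equivalently,
\begin{equation}\label{X}
v_t=X(v):=iv+\cP\cN(v),\qquad \cN(v)=-Mu+inu.
\end{equation}
Solutions are thus locally Lipschitz in time with values in $L^2$. Since $\cP(nu)=w_2+\cP(Nu)=w_2+Nu+q$, we also have
\begin{equation}\label{f1}
\cP\cN(v)=-Vu+iW,\qquad W:=w_2+q,\qquad \|W\|^2\leq D.
\end{equation}

The functionals differentiated below are continuous polynomials in $(u,E)\in H^s$ for large $s$. For such a functional $\Phi$ and $v,f\in\cX_\infty$, we write $\Phi'[f]$ for its real derivative at $v$ in the direction $f$. We set $\dot\Phi=\Phi'[X(v)]$, which is defined whether or not $v$ belongs to a solution. Let
\begin{gather*}
K=\int n|u|^2=-2\int E\cdot Mu,\qquad Y=\int u\cdot E,\\
\Pi=\rho u\otimes u-E\otimes E+\tfrac12(|E|^2-|u|^2)I,\qquad \Sigma=\int\tr\Pi.
\end{gather*}

\begin{lemma}\label{lem:cons}
An irrotational solution conserves $\cE$ and satisfies
\begin{equation}\label{momentum}
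(nu)_t+\dv\Pi=0.
\end{equation}
If $\mu(v)\leq\mu_d$, then $\cE\leq\|v\|^2\leq6\cE$. Moreover, on $\cX_\infty$,
\begin{equation}\label{Sigma}
\Sigma=\frac{d+2}4K+\frac{d-2}2\dot Y.
\end{equation}
\end{lemma}

\begin{proof}
We have $\cE=\frac12(\|v\|^2+K)$. Mollifying and passing to the limit,
\[
\frac{d\cE}{dt}=\int\rho u\cdot u_t+\int(E-Mu)\cdot E_t.
\]
This vanishes by \eqref{uE}, since $E-Mu$ is curl-free. The velocity is locally Lipschitz in $(t,x)$, so $(\rho u)_t+\dv(\rho u\otimes u)=\rho E$. Subtracting $u_t+\frac12\nabla|u|^2=E$ and using $nE=\dv(E\otimes E)-\frac12\nabla|E|^2$ gives \eqref{momentum}. If $\mu\leq\mu_d$, then $\frac13\leq\rho\leq\frac53$, which gives the bounds on $\|v\|$. Finally, \eqref{Sigma} follows from
\[
\Sigma=K+\tfrac{d-2}2\big(\|E\|^2-\|u\|^2\big),\qquad \dot Y=\|E\|^2-\|u\|^2-\tfrac12K.\qedhere
\]
\end{proof}

\section{The quartic functional}\label{sec:quartic}

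In this section $v\in\cX_\infty$. We introduce
\[
F=\frac13\int\Big((|u|^2+2|E|^2)\dv u-2(u\cdot E)\dv E\Big),
\]
together with four complex functionals,
\begin{equation}\label{Theta}
\begin{aligned}
\Theta_1&=\int(V\bar v-2\theta)\cdot S\bar v,&\qquad \Theta_2&=\int w\cdot V\bar v,\\
\Theta_3&=\int(V\bar v-\theta)\cdot Sv,&\qquad \Theta_4&=\int w\cdot w.
\end{aligned}
\end{equation}
The index records the frequency under the linear flow: $\Theta_j(e^{it}v)=e^{ijt}\Theta_j(v)$. For $d=2$ we have $\Theta_1=\Theta_3=0$.

\begin{lemma}\label{lem:Lambda}
We have $K=\dot F+\frac23\Lambda$, where, with $\Gamma=G(u,u,E,E)$,
\begin{equation}\label{Lambda}
\Lambda=3\|q\|^2+\|w_2\|^2+\tfrac12\re\Theta_2-\tfrac14\big(G(u,u,u,u)+6\Gamma+G(E,E,E,E)\big).
\end{equation}
\end{lemma}

\begin{proof}
For real $a,b\in\cX_\infty$, integration by parts gives
\begin{equation}\label{dF}
\tfrac32F'[a-ib]=\int(\tM u-\tN E-3NE)\cdot a+\int(2\tM E-\tN u+3ME)\cdot b.
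\end{equation}
First take the linear part of \eqref{uE}, namely $(a,b)=(E,-u)$. The terms cubic in $E$ give $-\int\dv(|E|^2E)=0$. The others give
\[
\int u\cdot(\tN u-\tM E)-3\int u\cdot ME=\tfrac32K,
\]
by Lemma \ref{lem:alg}(1). Hence $\frac32\dot F=\frac32K-\Lambda$, where
\[
\Lambda=\int(\tM u-\tN E-3NE)\cdot Mu+\int\big(w_2+3\cP(ME)\big)\cdot\big(w_2+\cP(Nu)\big).
\]
To simplify this, set
\begin{gather*}
\alpha=\int\tN u\cdot(ME+Nu)=\int w_2\cdot(ME+Nu),\\
\beta=\int(ME\cdot Nu-NE\cdot Mu),\qquad \gamma=\int(\tM u\cdot NE+\tN E\cdot Mu).
\end{gather*}
By \eqref{qw}, $\int\cP(ME)\cdot\cP(Nu)=\int ME\cdot Nu+\|q\|^2$. Also
\[
\re\Theta_2=\int(\tM u-\tN E)\cdot(Mu+NE)+2\int w_2\cdot(ME-Nu).
\]
Consequently,
\begin{equation}\label{Lambda1}
\Lambda=3\|q\|^2+\|w_2\|^2+\tfrac12\re\Theta_2+2\alpha+3\beta-\tfrac12\gamma+\tfrac12\int(\tM u\cdot Mu+\tN E\cdot NE).
\end{equation}
The definition of $S(\cdot,\cdot)$ and Lemma \ref{lem:alg}(1) give $G(u,u,u,u)=-2\int\tM u\cdot Mu$, and the same for $E$. In the same way we evaluate $\Gamma$ twice, using its symmetry and the relation $\int(\tN E\cdot Mu-\tN u\cdot ME)=\beta$:
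\begin{align*}
\Gamma&=\int u\cdot S(N,N)u=-\int\tN E\cdot Mu-\int\tN u\cdot Nu=-\alpha-\beta,\\
2\Gamma&=2\int u\cdot S(M,N)E=-\alpha-\int\tM u\cdot NE-\int\tN u\cdot ME=-\alpha+\beta-\gamma.
\end{align*}
Thus $\gamma=\alpha+3\beta$ and $2\alpha+3\beta-\frac12\gamma=-\frac32\Gamma$. Substitution in \eqref{Lambda1} gives \eqref{Lambda}.
\end{proof}

We now show that $\Lambda$ is positive modulo oscillating terms. Put
\[
\Lambda_0=\Lambda-\tfrac12\re\Theta_2+\tfrac1{10}\re\Theta_4.
\]

\begin{proposition}\label{prop:pos}
If $d=2$, then $\Lambda_0=3\|q\|^2+\frac1{10}\|w_1\|^2+\frac35\|w_2\|^2$. If $d=3$, then $\Lambda_0\geq D/45$.
\end{proposition}

\begin{proof}
We have $\re\Theta_4=\|w_1\|^2-4\|w_2\|^2$. For $d=2$ the claim follows from \eqref{Lambda}, since $G=0$.

Let $d=3$, and set $h_1=u\otimes u-E\otimes E$ and $h_2=\frac12(u\otimes E+E\otimes u)$. By the symmetry of $G$, the bracket in \eqref{Lambda} equals $\int h_1:S_1+8\int h_2:S_2$. Since $u$ and $E$ are curl-free, \eqref{Seps} gives, for $\nu=1,2$,
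\[
(S_\nu)_{ij}=-\tfrac12\epsilon_{ikl}\epsilon_{jmn}\partial_k\partial_m(h_\nu)_{ln}.
\]
Take the Fourier transform, drop the index $\nu$, and use an orthonormal frame in which $\xi=|\xi|e_3$. The third row and column of $\hat S$ vanish, and the remaining block is
\[
\frac{|\xi|^2}2\begin{pmatrix}\hat h_{22}&-\hat h_{12}\\-\hat h_{12}&\hat h_{11}\end{pmatrix}.
\]
Therefore
\[
\hat h:\overline{\hat S}=\frac2{|\xi|^2}\big(|\tr\hat S|^2-|\hat S|_F^2\big),\qquad |\tr\hat S|^2\leq2|\hat S|_F^2.
\]
Since $\tr S_\nu=\frac12\dv w_\nu$ and $w_\nu$ is curl-free, we obtain
\begin{equation}\label{FP}
\int h_\nu:S_\nu=\tfrac12\|w_\nu\|^2-2\|S_\nu\|_{-1}^2,\qquad \|w_\nu\|^2\leq8\|S_\nu\|_{-1}^2.
\end{equation}
It follows that
\begin{align*}
\Lambda_0&=3\|q\|^2+\Big(\tfrac12\|S_1\|_{-1}^2-\tfrac1{40}\|w_1\|^2\Big)+\Big(4\|S_2\|_{-1}^2-\tfrac25\|w_2\|^2\Big)\\
&\geq3\|q\|^2+\tfrac15\|S\|_{-1}^2.
\end{align*}
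By \eqref{FP}, $D\leq\|q\|^2+9\|S\|_{-1}^2$, and the claim follows.
\end{proof}

\section{The virial inequality}\label{sec:virial}

It remains to write the oscillating terms as time derivatives, with errors controlled by $D$. We start with their first variations. Let $S_*=2S(V,\bar V)$.

\begin{lemma}\label{lem:var}
Let $v,f\in\cX_\infty$ and $g=V\bar f-\bar Vf$. Then
\begin{align*}
\Theta_1'[f]&=2\int\cP g\cdot S\bar v-2\int\theta\cdot(S\bar f+S_*f),\\
\Theta_2'[f]&=\int\cP g\cdot w-2\int\theta\cdot\tV f-2\int f\cdot S\bar v,\\
\Theta_3'[f]&=\int\cP g\cdot Sv-3\int\theta\cdot Sf,\\
\Theta_4'[f]&=4\int w\cdot\tV f.
\end{align*}
\end{lemma}

\begin{proof}
The variation of $V\bar v$ is $\nabla(f\cdot\bar v)+g$, so that of $\theta$ is $\cQ g$. By Lemma \ref{lem:alg}(1), the variation of $w$ is $2\cP(\tV f)$. This gives the formula for $\Theta_4$, and
\[
\Theta_2'[f]=2\int\tV f\cdot(V\bar v-\theta)-\int\sigma f\cdot\bar v+\int w\cdot g.
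\]
The formula for $\Theta_2$ follows from $2\tV V-\sigma I=-2S$.

For the other two, let $d=3$. We have $\Theta_3=G(v,v,v,\cP(V\bar v))$, so by symmetry
\[
\Theta_3'[f]=\int\big(\nabla(f\cdot\bar v)+\cP g\big)\cdot Sv+3\int(V\bar v-\theta)\cdot Sf.
\]
Since $\dv(Sv)=3\det V$ and $SV=(\det V)I$, the two terms containing $f\cdot\bar v$ cancel.

Finally, write $\Theta_1=\int(\det V)\,\bar v\cdot\bar v-2\int\theta\cdot S\bar v$. The variation of $\det V$ is $\dv(Sf)$. Hence the first integral contributes
\begin{equation}\label{v1}
-2\int f\cdot S\bar V\bar v+2\int(\det V)\,\bar f\cdot\bar v.
\end{equation}
Varying $\theta$ and $\bar v$ in the second integral contributes
\begin{equation}\label{v2}
-2\int(\det V)\,\bar f\cdot\bar v+2\int f\cdot\bar VS\bar v+2\int\cP g\cdot S\bar v-2\int\theta\cdot S\bar f.
\end{equation}
Varying $S$ contributes $-2\mathcal I$, where
\[
\mathcal I=\int\epsilon_{ikl}\epsilon_{jmn}\theta_i\bar v_j(\partial_kf_m)V_{ln}
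=-\int\epsilon_{ikl}\epsilon_{jmn}f_mV_{ln}\big(\theta_i\bar V_{kj}+\bar v_j\partial_k\theta_i\big).
\]
The first term on the right is $\int\theta\cdot S_*f$. In the second we use $\epsilon_{ikl}\partial_k\theta_i=\epsilon_{ikl}V_{ir}\bar V_{kr}$, from \eqref{divcurl}, and the cofactor identity $\epsilon_{ikl}V_{ir}V_{ln}=\epsilon_{rsn}S_{ks}$. It becomes $-\int\epsilon_{rsn}\epsilon_{jmn}(\bar VS)_{rs}\bar v_jf_m$. Therefore
\begin{equation}\label{v3}
-2\mathcal I=-2\int\theta\cdot S_*f-2\int f\cdot(\bar VS-S\bar V)\bar v.
\end{equation}
The sum of \eqref{v1}, \eqref{v2} and \eqref{v3} is the stated formula.
\end{proof}

\begin{lemma}\label{lem:evol}
Let $v\in\cX_\infty$ and $p=2i\,\cP\big((\tM-M)q-MW\big)$. Then
\begin{equation}\label{evol}
\begin{aligned}
\dot\Theta_1&=i\Theta_1+r_1,&\qquad\dot\Theta_2&=2i\Theta_2+\Theta_1+\Theta_3+r_2,\\
\dot\Theta_3&=3i\Theta_3+r_3,&\qquad\dot\Theta_4&=4i\Theta_4+r_4,
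\end{aligned}
\end{equation}
where
\begin{align*}
r_1&=2\int p\cdot S\bar v+4\int q\cdot(S_*-S)W,\\
r_2&=\int p\cdot w+4\int q\cdot\tV W-2i\int w_2\cdot S\bar v,\\
r_3&=\int p\cdot Sv+6\int q\cdot SW,\\
r_4&=\int w\cdot(M-\tM)w+4i\int w\cdot\tV W+4\int w\cdot Su.
\end{align*}
\end{lemma}

\begin{proof}
The part $iv$ of $X(v)$ contributes $ij\Theta_j$ to $\dot\Theta_j$. For the other part we apply Lemma \ref{lem:var} to the curl-free field $f=-Vu+iW$ of \eqref{f1}. Then $g=(\bar VV-V\bar V)u-2iMW$, and by \eqref{divcurl},
\[
(\bar VV-V\bar V)u=\nabla(u\cdot\theta)-M\theta-u\cdot\nabla\theta.
\]
The field $u\cdot\nabla\theta+(\dv u)\theta-M\theta$ has components $\partial_k(u_k\theta_j-\theta_ku_j)$, so it is divergence-free. As $\theta=2iq$ and $(\dv u)I-2M=\tM-M$, we conclude that
\begin{equation}\label{Pg}
\cP g=\nabla(u\cdot\theta)+p.
\end{equation}

Consider $\Theta_3$ and $\Theta_1$, with $d=3$. In $\Theta_3'[f]$, the term $\nabla(u\cdot\theta)$ gives $-3\int(\det V)\,u\cdot\theta$, and the term $-Vu$ gives the opposite. In $\Theta_1'[f]$, these two terms give
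\[
-2\int(S:\bar V)\,u\cdot\theta+2\int\theta\cdot(S\bar V+S_*V)u.
\]
This vanishes, because differentiating $(\cof A)A=(\det A)I$ at $V$ in the direction $\bar V$ yields $S\bar V+S_*V=(S:\bar V)I$. What is left is $r_3$ and $r_1$, respectively.

For $\Theta_2$, we use \eqref{Pg}, $\dv w=\sigma$ and $2\tV Vu=\sigma u-2Su$ to get
\[
\Theta_2'[f]=\int p\cdot w+4\int q\cdot\tV W-2\int\theta\cdot Su-2\int f\cdot S\bar v.
\]
Since $2u=v+\bar v$ and $f=\cP f$, we have $-2f=Vv+V\bar v-\theta-2iw_2$. Also $Vv\cdot S\bar v=V\bar v\cdot Sv$. The last two terms above therefore add up to $\Theta_1+\Theta_3-2i\int w_2\cdot S\bar v$.

Lastly,
\[
\Theta_4'[f]=-2\int\sigma\,u\cdot w+4\int w\cdot Su+4i\int w\cdot\tV W.
\]
As $w$ is curl-free, $\sigma w=\dv(w\otimes w)-\frac12\nabla(w\cdot w)$. So the first term equals $\int w\cdot(M-\tM)w$.
\end{proof}

The next proposition is the main estimate. To leave room for localization, we prove it up to the larger thresholds $\bar\mu_2=2/5$ and $\bar\mu_3=1/800$.

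\begin{proposition}\label{prop:main}
There is a real polynomial functional $\Phi$ such that, for all $v,f\in\cX_\infty$ with $\mu(v)\leq\bar\mu_d$,
\[
\Sigma\geq\dot\Phi+\frac D{150},\qquad|\Phi|\leq C\|v\|^2,\qquad|\Phi'[f]|\leq C\|v\|\|f\|.
\]
The constant $C$ is absolute.
\end{proposition}

\begin{proof}
Let
\begin{align*}
H&=\tfrac14\re\Theta_1+\tfrac14\im\Theta_2+\tfrac1{12}\re\Theta_3-\tfrac1{40}\im\Theta_4,\\
r&=\tfrac14\re r_1+\tfrac14\im r_2+\tfrac1{12}\re r_3-\tfrac1{40}\im r_4.
\end{align*}
By \eqref{evol}, $\dot H=\frac12\re\Theta_2-\frac1{10}\re\Theta_4+r$. This gives the exact identity $\Lambda=\dot H+\Lambda_0-r$. We claim that
\begin{equation}\label{claim}
\Lambda_0-r\geq D/100.
\end{equation}

\textbf{Case $d=2$.} Here $S=S_*=0$. Taking imaginary parts in $r_2$ and $r_4$,
\[
-r=\int\big(q-\tfrac15w_2\big)\cdot\tN(q+w_2)+\int w_1\cdot\Big(\big(M-\tfrac25\tM\big)q+\big(\tfrac25M+\tfrac15\tM\big)w_2\Big).
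\]
In the plane $|\tM|=|M|$ and $|\tN|=|N|$. With $a=\|q\|$, $b=\|w_1\|$, $e=\|w_2\|$ and $\mu\leq0.4$,
\[
|r|\leq0.4a^2+0.08e^2+0.32ae+0.56ab+0.24be.
\]
Now use
\[
0.32ae\leq0.32a^2+0.08e^2,\quad 0.56ab\leq1.96a^2+0.04b^2,\quad 0.24be\leq0.04b^2+0.36e^2.
\]
By Proposition \ref{prop:pos}, $\Lambda_0-r\geq0.32a^2+0.02b^2+0.08e^2\geq D/50$.

\textbf{Case $d=3$.} Each of $\|q\|$, $\|w\|$, $2\|w_2\|$, $\|W\|$ and $\|S\|_{-1}$ is at most $\sqrt D$. Since $S=\cof V$ and $S_*=2\cof M+2\cof N$, we have pointwise
\[
|M-\tM|\leq3\mu,\quad|\tV|\leq4\mu,\quad|M|_F\leq2\mu,\quad|V|_F\leq3\mu,\quad|S|,|S_*|\leq4\mu^2.
\]
Thus $\|p\|\leq8\mu\sqrt D$. In Lemma \ref{lem:evol}, each of $Sv$, $S\bar v$ and $Su$ is paired with a curl-free field, so Lemma \ref{lem:alg}(3) applies to those terms. Term by term,
\begin{align*}
|r_1|&\leq(48+32)\mu^2D,&|r_2|&\leq(8+16+3)\mu D,\\
|r_3|&\leq(24+24)\mu^2D,&|r_4|&\leq(3+16+8)\mu D.
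\end{align*}
For $\mu\leq1/800$ this gives $|r|\leq8\mu D\leq D/100$. Since $\Lambda_0\geq D/45$, \eqref{claim} follows.

\smallskip
In both cases set $\Phi=\frac{d+2}4(F+\frac23H)+\frac{d-2}2Y$. By \eqref{Sigma}, Lemma \ref{lem:Lambda} and \eqref{claim},
\[
\Sigma=\dot\Phi+\tfrac{d+2}6(\Lambda_0-r)\geq\dot\Phi+D/150.
\]
The bounds on $\Phi$ and $\Phi'$ follow from the definitions, \eqref{dF} and Lemma \ref{lem:var}. Indeed $V$ is bounded, $\|\theta\|+\|w\|\leq C\|v\|$ and $\|g\|\leq C\|f\|$.
\end{proof}

Since $\Phi'[f]$ contains no derivative of $f$, the estimate extends to rough approximate solutions.

\begin{corollary}\label{cor:dyn}
Let $v:[0,T]\to L^2$ be a Lipschitz curve with $v(t)\in\cX$ and $\mu(v(t))\leq\bar\mu_d$. Then
\[
\frac1{150}\int_0^TD(v)\,dt\leq\int_0^T\Sigma(v)\,dt+C\sup_{[0,T]}\|v\|^2+C\int_0^T\|v\|\,\|v_t-X(v)\|\,dt.
\]
\end{corollary}

\begin{proof}
The mollified curve $v^\eta$ is Lipschitz with values in every $H^s$, and
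\[
\frac d{dt}\Phi(v^\eta)=\dot\Phi(v^\eta)+\Phi'[v^\eta_t-X(v^\eta)].
\]
Proposition \ref{prop:main} gives the inequality for $v^\eta$. We let $\eta\to0$, using Remark \ref{rem:moll} and dominated convergence in $t$.
\end{proof}

\section{Decay of global solutions}\label{sec:global}

The minors measured by $D$ vanish for every field that depends on one Cartesian variable. The next lemma shows that finite energy removes this degeneracy. We shall use the elementary bound $\|v\|_\infty\leq C\|v\|^{2/(d+2)}\mu(v)^{d/(d+2)}$.

\begin{lemma}\label{lem:rigid}
For all $B,\eta>0$ there is $\kappa>0$ such that every $v\in\cX$ with $\|v\|+\mu(v)\leq B$ and $\|v\|_\infty\geq\eta$ satisfies $D(v)\geq\kappa$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $v_j$ of such fields with $D(v_j)\to0$. After translation, $|v_j(0)|\geq\eta/2$. Along a subsequence, $v_j\to v$ locally uniformly and $\nabla v_j\rightharpoonup\nabla v$ weakly-$*$ in $L^\infty$, where $v\in\cX$ and $v(0)\neq0$.

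By \eqref{divcurl} and \eqref{D}, the quantities $\sigma$, $S$ and $\bar VV-V\bar V$ of $v_j$ tend to zero in distributions. Each consists of derivatives of products of a component of $(u_j,E_j)$ with a component of $(\nabla u_j,\nabla E_j)$. Such products pass to the limit. Hence, for $v$,
\[
\sigma=0,\qquad S=0,\qquad MN=NM\qquad\text{almost everywhere.}
\]
The first two relations say that $V$ has rank at most one. By the third, $M$ and $N$ are diagonal in a common real orthonormal basis. So $M$ and $N$ have rank at most one, and
\[
\partial_k\partial_l(u_ku_l)-\Delta|u|^2=\dv(\tM u)=\sigma(M,M)=0.
\]
Test this against $\frac12|x|^2\chi(x/R)$, where $\chi$ is a cutoff equal to one near the origin. Since $u\in L^2$, the limit $R\to\infty$ gives $(1-d)\|u\|^2=0$. In the same way $E=0$. This contradicts $v(0)\neq0$.
\end{proof}

Fix $\chi\in C_c^\infty(\{|x|<2\})$ with $0\leq\chi\leq1$ and $\chi=1$ on the unit ball. Let $\chi_R=\chi(\cdot/R)$ and $\Omega_R=\{R<|x|<2R\}$. A curl-free $f\in L^2$ can be written as $\nabla\psi$, with $\psi$ of mean zero on $\Omega_R$. We set $f_R=\nabla(\chi_R\psi)$. The annulus is connected, so the Poincar\'e inequality and the product rule give
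\begin{equation}\label{cut}
\|f_R-\chi_Rf\|\leq C\|f\|_{L^2(\Omega_R)},\qquad \mu(f_R)\leq\mu(f)+C\|f\|_\infty/R.
\end{equation}

\begin{lemma}\label{lem:local}
Let $v$ be a global irrotational solution with $\mu(v(t))\leq\mu_d$ for all $t$. Put $z=\cQ\cN(v)$ and $e_R(t)^2=\int_{\Omega_R}(|v|^2+|z|^2)$. There are $R_0,C\geq1$, depending only on $\cE$, such that for $R\geq R_0$ and $T>0$ we have $\mu(v_R)\leq\bar\mu_d$, $\|v_R\|\leq C$ and
\[
\int_0^TD(v_R)\,dt\leq CR^{1+d/2}+C\int_0^Te_R\,dt.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:cons}, $\|v\|$, $\|v\|_\infty$ and $\|z\|$ are bounded in terms of $\cE$. The first two claims follow from \eqref{cut}.

Next we estimate the error made by $v_R$ in \eqref{X}. Writing $f=\cP\cN(v)=\cN(v)-z$,
\[
\partial_tv_R-X(v_R)=\cP(f_R-\chi_Rf)+\cP\big(\chi_R\cN(v)-\cN(v_R)\big)-\cP(\chi_Rz).
\]
The first term is $O(e_R)$ in $L^2$, by \eqref{cut} and $|\cN(v)|\leq C|v|$. So is the second, since $\chi_R\cN(v)-\cN(v_R)$ vanishes outside $\Omega_R$ and is bounded by $C(|v|+|v_R|)$. For the third, let $b\in L^2$ be curl-free. As $\int z\cdot b_R=0$,
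\[
\Big|\int\chi_Rz\cdot b\Big|=\Big|\int_{\Omega_R}z\cdot(\chi_Rb-b_R)\Big|\leq Ce_R\|b\|.
\]
Thus $\|\partial_tv_R-X(v_R)\|\leq Ce_R$.

Finally, let $Z_R=\int\chi_R\,x\cdot nu$. Then $|Z_R|\leq CR^{1+d/2}$, and \eqref{momentum} gives
\[
\frac{dZ_R}{dt}=\int\Pi(v):\nabla(\chi_Rx)=\Sigma(v_R)+O(e_R^2).
\]
Here we used that $v_R=v$ for $|x|<R$ and $v_R=0$ for $|x|>2R$. Since $e_R\leq C$, the result follows from Corollary \ref{cor:dyn} applied to $v_R$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:decay}:}
A bounded time interval does not affect \eqref{decay}, so we may assume $\mu(v(t))\leq\mu_d$ for all $t$. We may also assume $L(T)\geq R_0$.

Fix $\eta>0$ and $m\in\mathbb N$. The annuli $\Omega_R$ with $R=2^jL(T)$, $1\leq j\leq m$, are disjoint. Hence $\sum_Re_R^2\leq C$, and $\sum_Re_R\leq C\sqrt m$, at every time. One of these radii therefore satisfies $\int_0^Te_R\,dt\leq CT/\sqrt m$. For this radius, Lemma \ref{lem:local} gives
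\[
\frac1T\int_0^TD(v_R)\,dt\leq\frac{C(2^mL(T))^{1+d/2}}T+\frac C{\sqrt m}.
\]
The first term on the right tends to zero as $T\to\infty$. By Lemma \ref{lem:rigid}, there is $C_\eta$, independent of $m$, $t$ and $T$, such that
\[
\sup_{|x|\leq L(T)}|v|\leq\|v_R\|_\infty\leq\eta+C_\eta D(v_R).
\]
So the upper limit of the average in \eqref{decay} is at most $\eta+CC_\eta/\sqrt m$. We let $m\to\infty$ and then $\eta\to0$.\qed

\medskip
\noindent\textit{Proof of Corollary \ref{cor:breather}:}
Suppose $\cE>0$. By Lemma \ref{lem:cons} and \eqref{confined}, there is $R$ with $\int_{|x|\leq R}|v|^2\geq\cE/2$ for all large $t$. This contradicts \eqref{decay} with $L\equiv R$. Hence $\cE=0$, which forces $E=0$, then $\rho=1$, and then $u=0$. An almost periodic curve in $L^2$ has precompact range, so it satisfies \eqref{confined}.\qed

\section{Small data and moving structures}\label{sec:small}

For an exact solution with $\mu\leq\mu_d$ on $[0,T]$, Corollary \ref{cor:dyn} reads
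\begin{equation}\label{exact}
\int_0^T\Sigma\,dt\geq\frac1{150}\int_0^TD\,dt-C\cE.
\end{equation}
Both remaining theorems follow from this and Lemma \ref{lem:rigid}.

\medskip
\noindent\textit{Proof of Theorem \ref{thm:growth}:}
On $[0,T]$ we have $\mu(v)\leq B\varepsilon\leq\mu_d$. The field $v/\varepsilon$ satisfies
\[
1\leq\|v/\varepsilon\|^2\leq6,\qquad\mu(v/\varepsilon)\leq B,\qquad\int_{|x|>2B^2}|v/\varepsilon|^2\leq\tfrac12.
\]
Its supremum is thus bounded below in terms of $B$. Lemma \ref{lem:rigid} and homogeneity give $D(v)\geq\kappa\varepsilon^4$, with $\kappa=\kappa(B)>0$.

Test \eqref{momentum} against $\chi_Rx$ and let $R\to\infty$. This gives $\int_0^T\Sigma\,dt=Z(T)-Z(0)$, where $Z=\int x\cdot nu$ satisfies $|Z|\leq\||x|n\|\|u\|\leq\sqrt6B\varepsilon^2$. By \eqref{exact}, $\kappa\varepsilon^4T\leq CB\varepsilon^2$.\qed

\medskip
\noindent\textit{Proof of Theorem \ref{thm:moving}:}
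Both $nu$ and $\Pi$ are bounded in $L^1$. Testing \eqref{momentum} against $\chi_R$ and letting $R\to\infty$ shows that $J$ is constant. By assumption,
\[
\omega_R:=\sup_t\|v(t)\|_{L^2(|x-y(t)|>R)}\to0\quad\text{as }R\to\infty.
\]
Since $\|v\|^2\geq\cE>0$, it follows that $\inf_t\|v(t)\|_\infty>0$. By Lemma \ref{lem:rigid}, $D(v(t))\geq\kappa>0$ for all $t$.

Let $\zeta_R(x)=\chi_R(x)x$. Its gradient is bounded uniformly in $R$ and equals $I$ for $|x|<R$. So \eqref{momentum} gives, for almost every $t$,
\[
\frac d{dt}\int nu\cdot\zeta_R(x-y(t))\,dx=\Sigma-J\cdot y'(t)+O(\omega_R).
\]
The integral on the left is bounded by $CR$. Integrating and using \eqref{exact},
\[
J\cdot\big(y(T)-y(0)\big)\geq\Big(\frac\kappa{150}-C\omega_R\Big)T-C(R+1).
\]
It suffices to fix $R$ large and let $T\to\infty$.\qed

\section{Final remarks}\label{sec:final}

The hypotheses on the dimension and on the vorticity cannot be dropped, as the following known solutions show (see \cite{Da59,Ro23,CS23} for the first two). In each, $b\in C_c^\infty(0,\infty)$ is nonzero and small in $C^1$, with fixed support. The resulting $v$ is smooth, supported in a fixed ball, and of arbitrarily small steepness.
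\begin{itemize}
\item For $d=1$ and $\rho_0=1$, the particle paths $x=a+b(a)\sin t$ give a $2\pi$-periodic solution.
\item For $d=4$ and $\rho_0=1$, the radius $R(t)$ of the shell starting at radius $a$ obeys $R''=(a^4-R^4)/(4R^3)$. A $2\pi$-periodic solution is
\[
R^2=a^2\big(1+2b(a)\sin t+2b(a)^2(1-\cos t)\big).
\]
\item For $d=2$, the fields $u=b(|x|)x^\perp$ and $E=-b(|x|)^2x$ form a steady solution with vorticity.
\end{itemize}

The role of dimension four is visible in Section \ref{sec:quartic}. For general $d\geq2$, the Fourier computation there gives $\int h_\nu:S_\nu\leq\frac{d-2}{2(d-1)}\|w_\nu\|^2$. Modulo $\Theta_2$ and $\Theta_4$, the resulting lower bound for $\Lambda$ is
\[
3\|q\|^2+\frac{4-d}{2(d-1)}\|w_2\|^2.
\]
The factor $d-4$ of the radial formula \eqref{period} thus appears without any symmetry.

Three questions are not answered here. The first is whether confined irrotational solutions exist above the threshold $\mu_d$. The second is whether a nontrivial solution can stay below the threshold forever by spreading or drifting to infinity. The third is whether small irrotational breathers exist for $d\geq5$, where the lower bound above has no sign.

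\end{document}
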